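\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The range of Gauduchon's variational theorem]{On the range of Gauduchon's variational theorem and non-balanced torsion-critical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 58E11 (secondary)}
\keywords{Hermitian manifold; Chern torsion; balanced metric; pluriclosed metric; torsion-critical manifolds}

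\begin{abstract}
By theorems of Gauduchon and of Zhang and Zheng, the $L^2$-norm of the torsion $1$-form on a compact complex $n$-manifold has only balanced critical points. We prove the same for the $L^p$-norm when $2\leq p\leq 2n$. For $n\geq 4$ we show that, up to a constant factor, no other invariant quadratic seminorm of the Chern torsion has this property. In particular, in every dimension $n\geq 4$ there is a torsion-critical manifold which admits no balanced metric. In the opposite direction, a torsion-critical Gauduchon metric is balanced if $n=3$, and is K\"ahler in any dimension if it is pluriclosed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Throughout, $(M^n,g)$ is a compact connected Hermitian manifold of complex dimension $n\geq 2$, with K\"ahler form $\omega$, volume form $dv=\omega^n/n!$ and volume $V$. We write $T^j_{ik}$ for the components of the Chern torsion in a unitary frame, and put $|T|^2=\sum_{i,j,k}|T^j_{ik}|^2$. The trace $\eta_i=\sum_kT^k_{ki}$ is Gauduchon's torsion $1$-form. It satisfies $\partial\omega^{n-1}=-\eta\wedge\omega^{n-1}$, so $g$ is balanced exactly when $\eta=0$. On the space of all Hermitian metrics of $M$ one has the scale-invariant functionals
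$$ \mathcal G(g)=V^{\frac{1-n}{n}}\int_M|\eta|^2dv, \qquad \mathcal F(g)=V^{\frac{1-n}{n}}\int_M|T|^2dv .$$
Gauduchon \cite[Theorem III.4]{Gau84} proved that the critical points of $\mathcal G$ are balanced when $n=2$, and Zhang and Zheng \cite[Proposition 1]{ZZ23} proved this for all $n$. They called the critical points of $\mathcal F$ {\em torsion-critical}, and found non-K\"ahler ones. As far as we know, all the examples found so far \cite{ZZ23,ZZ25} are balanced. Since $\mathcal F=2\mathcal G$ on surfaces, it is natural to ask whether Gauduchon's theorem extends to $\mathcal F$ too, and more generally for which norms of the torsion it holds.

The trace-free part $T^\circ$ of $T$ has square norm $|T^\circ|^2=|T|^2-\frac{2}{n-1}|\eta|^2$. For $n\geq 3$, the parts $\eta$ and $T^\circ$ lie in inequivalent irreducible $U(n)$-modules. So every non-negative invariant quadratic form in $T$ is $\lambda|\eta|^2+\nu|T^\circ|^2$ for some $\lambda,\nu\geq 0$. For $(\lambda,\nu)\neq(0,0)$ and $p\geq2$, let
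$$ \mathcal E_{\lambda,\nu,p}(g)=V^{\frac{p}{2n}-1}\int_M\big(\lambda|\eta|^2+\nu|T^\circ|^2\big)^{\frac p2}dv .$$
Thus $\mathcal G=\mathcal E_{1,0,2}$ and $\mathcal F=\mathcal E_{2/(n-1),1,2}$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq 4$ and $2\leq p\leq 2n$. The critical points of $\mathcal E_{\lambda,\nu,p}$ are balanced on every compact complex $n$-manifold if and only if $\nu=0$.
\end{theorem}

The two directions are contained in the next two propositions. The first does not need integrability: on an almost Hermitian manifold, define $\eta$ as the $(1,0)$-form with $d\omega^{n-1}=-(\eta+\ol\eta)\wedge\omega^{n-1}$.

\begin{proposition}\label{propLp}
Let $(M,J)$ be a compact connected almost complex manifold of real dimension $2n\geq4$, and let $p\geq 2$. Assume that $p\leq 2n$, or that $n=2$, or that $M$ has non-zero Euler characteristic. Then every critical point of $V^{\frac p{2n}-1}\int_M|\eta|^pdv$ among the $J$-compatible metrics has $\eta=0$.
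\end{proposition}

For $p=2$ and integrable $J$ this is the theorem of Zhang and Zheng, and our proof builds on their idea of producing an exact symplectic form. The case $p=2$ has also been studied on almost Hermitian manifolds, see \cite{DS}. The new case here is $p>2$.

\begin{proposition}\label{propex}
Let $n\geq 3$ and let $U$ be the unit tangent bundle of a closed oriented hyperbolic $3$-manifold. Then $M=U\times S^{2n-5}$ has a complex structure with the following properties.
\begin{enumerate}
\item For any $\lambda\geq0$ and $\nu>0$, there is a locally homogeneous non-K\"ahler metric on $M$ which is critical for $\mathcal E_{\lambda,\nu,p}$ for all $p\geq 2$.
\item If $n\geq 4$, then $M$ admits no balanced metric.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor}
Non-K\"ahler torsion-critical manifolds exist in every dimension $n\geq3$. For every $n\geq4$ there is one which admits no balanced metric.
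\end{corollary}

The first sentence of the corollary is stated in the arXiv version of \cite{ZZ23}, where it is deduced by taking products. However, the product of a Chern flat non-K\"ahler example with a K\"ahler manifold of positive dimension is not torsion-critical, because equation (\ref{EL}) below fails along the K\"ahler factor. The Chern flat examples are quotients of semisimple complex Lie groups \cite{ZZ25}, so they never have dimension $4$, $5$ or $7$.

Recall that $g$ is {\em Gauduchon} if $\partial\db\omega^{n-1}=0$. Denote by $b$ the average of $|T|^2$. A torsion-critical metric is Gauduchon if and only if $|T|^2$ is constant (\cite[Proposition 17]{AIOT}, see (\ref{trace}) below). This covers all locally homogeneous ones. Among Gauduchon metrics, the bound $n\geq4$ in Corollary \ref{cor} is sharp:

\begin{proposition}\label{prop3}
For a compact non-K\"ahler Hermitian threefold $(M^3,g)$, the following are equivalent:
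\begin{enumerate}
\item $g$ is torsion-critical and Gauduchon;
\item $g$ is torsion-critical and balanced;
\item $\ii\partial\db\omega=a\,\omega^2$ for a constant $a>0$.
\end{enumerate}
\end{proposition}

Zhang and Zheng also asked for the classification of torsion-critical metrics that are pluriclosed, that is, with $\partial\db\omega=0$. Zhang and Guo \cite{ZG} recently showed that such a metric is K\"ahler if $\partial\db\omega^{n-2}=0$, hence always when $n=3$. We prove an inequality which holds with no extra hypothesis.

\begin{proposition}\label{propskt}
Every compact pluriclosed torsion-critical manifold $(M^n,g)$ satisfies
\begin{equation}\label{var}
\frac{n^2-9}{V}\int_M\big(|T|^2-b\big)^2dv\ \geq\ 8b^2 .
\end{equation}
In particular, $g$ is K\"ahler if $n\leq3$, or if $g$ is Gauduchon.
\end{proposition}

This contains the theorem of \cite{ZG}. Indeed, for a pluriclosed metric with $n\geq4$, their hypothesis reads $\partial\omega\wedge\db\omega\wedge\omega^{n-4}=0$, while the Gauduchon condition is only its trace $\partial\omega\wedge\db\omega\wedge\omega^{n-3}=0$.

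We have not been able to answer the following questions.

{\em Does Proposition \ref{propLp} hold for all $p>2n$ without further assumptions?}

{\em Is a torsion-critical threefold balanced even if $|T|^2$ is not assumed constant?}

{\em Can a pluriclosed torsion-critical metric with $n\geq 4$ have non-constant $|T|^2$?}

We prove Proposition \ref{propLp} in \S 2 and Proposition \ref{propex} in \S 3. Together they give Theorem \ref{main} and Corollary \ref{cor}. In \S 4 we collect some integral formulas, which we use in \S 5 to prove Propositions \ref{prop3} and \ref{propskt}.

\section{Proof of Proposition \ref{propLp}}

In this section $J$ need not be integrable. Put $q=p/2\geq1$ and
$$ \Omega=\frac{\omega^{n-1}}{(n-1)!},\qquad s=|\eta|^2,\qquad u=s^q,\qquad \psi_0=\ii(\ol\eta-\eta),\qquad \psi=s^{q-1}\psi_0 .$$
The real $1$-form $\psi$ is of class $C^1$, since $x\mapsto|x|^{p-2}x$ is $C^1$ for $p\geq2$. A dot denotes the derivative along a variation of the metric. By the Lefschetz isomorphism, $\dot\Omega$ can be any real $(n-1,n-1)$-form, and
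\begin{equation}\label{dvdot}
(dv)^{\displaystyle\cdot}=\tfrac1{n-1}\,\omega\wedge\dot\Omega .
\end{equation}

\begin{lemma}\label{lemvar}
For any variation of the metric,
$$ \frac{d}{dt}\int_Mu\,dv=\int_M\Big(q\,d\psi-q\,s^{q-1}\ii\,\eta\wedge\ol\eta-\frac{q-1}{n-1}\,u\,\omega\Big)\wedge\dot\Omega .$$
\end{lemma}

\begin{proof}
Let $\theta=-(\eta+\ol\eta)$ and $\varrho=\ii\,\eta\wedge\ol\eta$. Then $s\,dv=\varrho\wedge\Omega$ and $\psi_0\wedge\theta=2\varrho$, and the $(1,1)$-part of $\psi_0\wedge\dot\theta$ is $\dot\varrho$. Differentiating $d\Omega=\theta\wedge\Omega$ and wedging with $\psi_0$, we get
$$ \psi_0\wedge d\dot\Omega=\dot\varrho\wedge\Omega+2\varrho\wedge\dot\Omega=(s\,dv)^{\displaystyle\cdot}+\varrho\wedge\dot\Omega .$$
By the chain rule, $(u\,dv)^{\displaystyle\cdot}=q\,s^{q-1}(s\,dv)^{\displaystyle\cdot}-(q-1)u\,(dv)^{\displaystyle\cdot}$. The lemma now follows from (\ref{dvdot}) and $\int\psi\wedge d\dot\Omega=\int d\psi\wedge\dot\Omega$.
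\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{propLp}}]
Let $\mu$ be the average of $u$. By Lemma \ref{lemvar} and (\ref{dvdot}), $g$ is critical for $V^{\frac qn-1}\int u\,dv$ if and only if
\begin{equation}\label{ELp}
(d\psi)^{1,1}=\omega_0:=\kappa\,\omega+s^{q-1}\ii\,\eta\wedge\ol\eta,\qquad \kappa=\frac{(q-1)u+(1-\frac qn)\mu}{q(n-1)} .
\end{equation}
Suppose that $g$ is critical and $\mu>0$. The eigenvalues of $\omega_0$ are $\kappa+u$ and $\kappa$, the latter taken $n-1$ times. Write $d\psi=\omega_0+\zeta+\ol\zeta$ with $\zeta$ of type $(2,0)$. Stokes' theorem, applied to smooth $C^1$-approximations of $\psi$, gives
\begin{equation}\label{stokes}
0=\int_M(d\psi)^n=\sum_{0\leq 2j\leq n}\frac{n!}{(n-2j)!\,j!\,j!}\int_M\omega_0^{n-2j}\wedge\zeta^j\wedge\ol{\zeta^j} .
\end{equation}

If $q\leq n$, then $\kappa\geq0$, and $\kappa>0$ wherever $\eta\neq0$. As $\omega_0\geq0$ and $\zeta^j$ has type $(2j,0)$, each integrand in (\ref{stokes}) is non-negative. The term with $j=0$ is positive, a contradiction.

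If $n=2$, then $\kappa=\frac{q-1}{q}(u-\mu)+\frac\mu2$, so
$$\int_M\kappa u\,dv=\frac{q-1}q\int_M(u-\mu)^2dv+\frac{\mu^2V}2>0 .$$
Hence $\int\omega_0^2=2\int\kappa(\kappa+u)\,dv>0$. Since $\zeta\wedge\ol\zeta\geq0$, this again contradicts (\ref{stokes}).

Finally, let $q>n$ and let the Euler characteristic be non-zero. Then $\eta$ vanishes at some point. There $\psi$ vanishes to order at least $p-1>1$, so $d\psi=0$, and (\ref{ELp}) gives $\kappa=0$ at that point. This means $(1-\frac qn)\mu=0$, which is false.

So $\mu=0$ in all three cases, that is, $\eta=0$.
\end{proof}

\section{Non-balanced torsion-critical manifolds}

The complex structure below is of the type constructed by Calabi and Eckmann \cite{CE} and Morimoto \cite{Mor} on products of odd-dimensional manifolds. The factor $U$ is chosen because the geodesic flow preserves its transverse complex structure but not a transverse metric. This produces a term in $|T|^2$ which grows when the flow direction is shrunk, and which makes a critical point possible.

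A closed oriented hyperbolic $3$-manifold is $\Gamma\backslash SL(2,\mathbb C)/SU(2)$ for a torsion-free cocompact lattice $\Gamma$, and then $U=\Gamma\backslash SL(2,\mathbb C)/U(1)$, with $U(1)$ the diagonal circle. Write the left-invariant Maurer--Cartan form as
$$ \begin{pmatrix}\vartheta/2&\varphi_1\\ \ol\varphi_2&-\vartheta/2\end{pmatrix}, \qquad\text{so that}\qquad d\vartheta=-2\varphi_1\wedge\ol\varphi_2,\quad d\varphi_1=-\vartheta\wedge\varphi_1,\quad d\varphi_2=\ol\vartheta\wedge\varphi_2 .$$
The right action of $U(1)$ fixes $\vartheta$ and multiplies $\varphi_1$ and $\varphi_2$ by the same non-trivial character. So $\alpha=\re\vartheta$ and the products $\varphi_j\wedge\ol\varphi_k$ descend to $U$, where
\begin{equation}\label{str}
\begin{gathered}
d\alpha=-\varphi_1\wedge\ol\varphi_2+\varphi_2\wedge\ol\varphi_1,\qquad d(\varphi_1\wedge\ol\varphi_2)=0,\\
d(\varphi_1\wedge\ol\varphi_1)=-2\alpha\wedge\varphi_1\wedge\ol\varphi_1,\qquad d(\varphi_2\wedge\ol\varphi_2)=2\alpha\wedge\varphi_2\wedge\ol\varphi_2 .
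\end{gathered}
\end{equation}

Let $m=n-3$. Take a $U(m+1)$-invariant contact form $\sigma$ on $S^{2m+1}$ such that $\omega_F=d\sigma$ is the pull-back of a Fubini--Study form on $\mathbb{CP}^m$. When $m=0$, $\sigma$ is the angle form, and all terms involving $\omega_F$ or the parameter $y$ below are to be omitted.

On $M=U\times S^{2m+1}$, declare the $(1,0)$-forms to be spanned by
$$\varphi_0=\alpha+\ii\,\sigma,$$
by $\varphi_1,\varphi_2$ (pulled back by local sections), and by the pull-backs of $(1,0)$-forms on $\mathbb{CP}^m$. The form $d\varphi_0=d\alpha+\ii\,\omega_F$ has type $(1,1)$, and the differentials of the other generators have no $(0,2)$-part. So this is an integrable complex structure.

The manifold $M$ is the quotient by $\Gamma$ of a homogeneous complex manifold of the group $SL(2,\mathbb C)\times U(m+1)$, with isotropy group $U(1)\times U(m)$. The three groups of generators above span distinct isotypic components of the isotropy representation. Hence the invariant Hermitian metrics are exactly
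\begin{equation}\label{inv}
\omega=x\,\ii\,\varphi_0\wedge\ol\varphi_0+\ii\sum_{j,k=1}^2X_{jk}\,\varphi_j\wedge\ol\varphi_k+y\,\omega_F ,
\end{equation}
where $x,y>0$ and $X$ is a positive Hermitian $2\times2$ matrix. Put $\delta=\det X$ and $z=X_{12}$. The volume is a fixed multiple of $x\delta y^m$.

\begin{lemma}\label{lemT}
The metric (\ref{inv}) has
$$ |T|^2=\frac4x+\frac{4x}{\delta}+\frac{2mx}{y^2}+\frac{4|z|^2}{x\delta}+\frac{8x(\im z)^2}{\delta^2},\qquad |\eta|^2=\frac{m^2x}{y^2}+\frac{4x(\im z)^2}{\delta^2}. $$
\end{lemma}

\begin{proof}
Since $\alpha=\frac12(\varphi_0+\ol\varphi_0)$, the equations (\ref{str}) give
$$ \partial\omega=\varphi_0\wedge\Big(\ii\sum_{j,k=1}^2Y_{jk}\,\varphi_j\wedge\ol\varphi_k-x\,\omega_F\Big), $$
where
$$ Y=P+xO,\qquad P=\begin{pmatrix}-X_{11}&0\\0&X_{22}\end{pmatrix},\qquad O=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. $$
In a unitary coframe, the coefficients of $\partial\omega$ are $\ii\,T^j_{ik}$ with $i<k$. Therefore
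$$ |T|^2=\frac2x\Big(\tr(X^{-1}YX^{-1}Y^\ast)+\frac{mx^2}{y^2}\Big),\qquad |\eta|^2=\frac1x\Big|\tr(X^{-1}Y)-\frac{mx}y\Big|^2 .$$
We have $\tr(X^{-1}P)=0$ and $\tr(X^{-1}O)=2\ii\,\im z/\delta$, which gives $|\eta|^2$. Since $P^\ast=P$ and $O^\ast=-O$, and since $\tr C^2=(\tr C)^2-2\det C$ for $2\times2$ matrices,
$$ \tr(X^{-1}YX^{-1}Y^\ast)=\tr\big((X^{-1}P)^2\big)-x^2\tr\big((X^{-1}O)^2\big)=\frac{2X_{11}X_{22}}{\delta}+x^2\Big(\frac{4(\im z)^2}{\delta^2}+\frac2\delta\Big). $$
With $X_{11}X_{22}=\delta+|z|^2$ we get $|T|^2$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{propex}}]
Up to the factor $\nu$, the quadratic form in $\mathcal E_{\lambda,\nu,p}$ is $L=|T|^2+k|\eta|^2$, where $k=\frac\lambda\nu-\frac2{n-1}$. Note that $2+km\geq2-\frac{2(n-3)}{n-1}>0$. By Lemma \ref{lemT},
$$ L=w_0+w_1+w_2+O(|z|^2),\qquad w_0=\frac4x,\quad w_1=\frac{4x}\delta,\quad w_2=\frac{m(2+km)x}{y^2}. $$
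On the metrics (\ref{inv}), the functional is a constant multiple of $\big((x\delta y^m)^{1/n}L\big)^{p/2}$. Differentiating in $\log x$, $\log\delta$ and $\log y$, we see that a metric with $z=0$ is critical within this family if and only if
$$ w_0-w_1-w_2=\frac Ln,\qquad w_1=\frac Ln,\qquad 2w_2=\frac{mL}n .$$
These equations hold for
\begin{equation}\label{sol}
x=1,\qquad X=\sqrt{\tfrac{n+1}2}\;I,\qquad y=\tfrac12\sqrt{(n+1)(2+km)},
\end{equation}
because then $w_0=4$, $w_1=\frac8{n+1}$, $w_2=\frac{4m}{n+1}$ and $L=\frac{8n}{n+1}$.

To pass to arbitrary variations we use symmetric criticality \cite{Palais}, which is immediate here. As $L>0$, the first variation at (\ref{sol}) is $\int\la\dot\omega,\Upsilon\ra dv$ for a smooth real $(1,1)$-form $\Upsilon$. This form is built from the metric, its derivatives and constants, so it is invariant. Thus $\dot\omega=\Upsilon$ is tangent to the family (\ref{inv}), and $\int|\Upsilon|^2dv=0$. This proves (1).

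For (2), note that when $m\geq1$ the form $\omega_F=d\sigma$ is an exact, non-zero, semi-positive $(1,1)$-form. For any Hermitian metric $\omega'$ we have $\int\omega_F\wedge\omega'^{\,n-1}>0$, so $\omega'^{\,n-1}$ cannot be closed.
\end{proof}

In particular, taking $k=0$, a torsion-critical metric on $U\times S^{2n-5}$ is
$$ \omega=\ii\,\varphi_0\wedge\ol\varphi_0+\sqrt{\tfrac{n+1}{2}}\,\big(\ii\,\varphi_1\wedge\ol\varphi_1+\ii\,\varphi_2\wedge\ol\varphi_2+\omega_F\big). $$
It has $|T|^2=\frac{8n}{n+1}$ and $|\eta|^2=\frac{2(n-3)^2}{n+1}$.

\section{Some integral formulas}

From now on $J$ is integrable. We work in a local unitary frame with dual coframe $\varphi_1,\ldots,\varphi_n$, and sum over repeated indices. Indices after a comma denote Chern covariant derivatives, and $\int$ means integration over $M$ against $dv$ when the integrand is a function. The product $\la\,,\ra$ is the Hermitian one, summed over all values of all indices.

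For a tensor $h=(h_{i\bar j})$, put $h^\ast_{i\bar j}=\ol{h_{j\bar i}}$ and $\hat h=\ii\,h_{i\bar j}\,\varphi_i\wedge\ol\varphi_j$. Then
$$ \partial\hat h=\tfrac{\ii}2(Dh)_{ik\bar j}\,\varphi_i\wedge\varphi_k\wedge\ol\varphi_j,\qquad (Dh)_{ik\bar j}=h_{k\bar j,i}-h_{i\bar j,k}+T^r_{ik}h_{r\bar j}. $$
As in \cite{ZZ23}, let
$$ A_{i\bar j}=T^r_{il}\ol{T^r_{jl}},\qquad B_{i\bar j}=T^j_{rl}\ol{T^i_{rl}},\qquad \phi_{i\bar j}=T^j_{ir}\ol\eta_r,\qquad \xi_{i\bar j}=T^j_{ir,\bar r}. $$
We also set
$$ E_{i\bar j}=\eta_{i,\bar j},\qquad N_{i\bar j}=\eta_i\ol\eta_j,\qquad \tau_{ik}=\eta_rT^r_{ik},\qquad \beta_{ik}=\eta_{k,i}-\eta_{i,k}+\tau_{ik}, $$
$$ S=2A+B,\qquad Z=B-2\phi+2\xi,\qquad s=|\eta|^2,\qquad \chi=\tr E=\tr\xi .$$
The function $\chi$ is real, since $\ii\partial\db\omega^{n-1}=\frac1n(s-\ol\chi)\,\omega^n$. In particular $g$ is Gauduchon if and only if $\chi=s$. Directly from the definitions,
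\begin{equation}\label{alg}
\tr\phi=s,\qquad \la N,\phi\ra=0,\qquad \la N,S\ra=2|\phi|^2+|\tau|^2 .
\end{equation}
We have $\partial\eta=\frac12\beta_{ik}\,\varphi_i\wedge\varphi_k$, $\ \hat E=-\ii\,\db\eta$ and $\widehat{E^\ast}=\ii\,\partial\ol\eta$. Hence
\begin{equation}\label{DE}
DE^\ast=0,\qquad (DE)_{ik\bar j}=\beta_{ik,\bar j}.
\end{equation}

We quote two facts from \cite{ZZ23}. The first is the divergence theorem \cite[Lemma 1]{ZZ23}, which says that $\int X^i_{\,,i}=\int\eta_iX^i$ for any $(1,0)$-vector field $X$. The second is \cite[Proposition 2]{ZZ23}: $g$ is torsion-critical if and only if
\begin{equation}\label{EL}
2A-B+2(\phi+\phi^\ast)-2(\xi+\xi^\ast)=c\,g,\qquad c=|T|^2-\tfrac{n-1}nb .
\end{equation}
In our notation this reads $Z+Z^\ast=S-cg$. Its trace is
\begin{equation}\label{trace}
4(s-\chi)=(n-1)(|T|^2-b).
\end{equation}

The next lemma carries to all dimensions the integrations by parts used by Gauduchon on surfaces, keeping the torsion terms.

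\begin{lemma}\label{lemint}
On any compact Hermitian manifold,
\begin{align}
\int\la E^\ast,Z\ra&=0, \label{I1}\\
\int\big(\la\beta,\tau\ra+2\la E^\ast,\phi\ra\big)&=\int\la N,Z\ra, \label{I2}\\
\int\big(\la E^\ast,E\ra-\la E^\ast,N\ra-\la\phi,E\ra+\chi(s-\chi)\big)&=0, \label{I3}\\
2\int\big(|E|^2-\la E,N\ra-\la\phi,E^\ast\ra+\chi(s-\chi)\big)&=\int\la\beta,\beta-\tau\ra. \label{I4}
\end{align}
\end{lemma}

\begin{proof}
For any $h$, the divergence theorem gives $\int h_{i\bar j,k}\ol{T^j_{ik}}=\int\la h,\phi-\xi\ra$. Therefore
$$ \int(Dh)_{ik\bar j}\,\ol{T^j_{ik}}=\int\la h,Z\ra .$$
Taking $h=E^\ast$ gives (\ref{I1}). Taking $h=N$, for which $(DN)_{ik\bar j}=\beta_{ik}\ol\eta_j+\eta_kE^\ast_{i\bar j}-\eta_iE^\ast_{k\bar j}$, gives (\ref{I2}).

Next, $(Dh)_{ik\bar i}=h_{k\bar i,i}-(\tr h)_{,k}+T^r_{ik}h_{r\bar i}$. Multiply by $\ol\eta_k$ and apply the divergence theorem to the first two terms:
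\begin{equation}\label{contr}
\int(Dh)_{ik\bar i}\,\ol\eta_k=\int\big(\la h,N-E\ra-(s-\chi)\tr h+\la\phi,h^\ast\ra\big).
\end{equation}
For $h=E^\ast$ this is (\ref{I3}). Finally, since $\beta$ is skew,
$$ \int\la\beta,\beta-\tau\ra=2\int\beta_{ik}\ol{\eta_{k,i}}=2\int\big(\beta_{ik}\ol\eta_k\ol\eta_i-\beta_{ik,\bar i}\ol\eta_k\big)=-2\int(DE)_{ik\bar i}\,\ol\eta_k ,$$
so (\ref{contr}) with $h=E$ gives (\ref{I4}).
\end{proof}

\section{Non-existence of torsion-critical metrics}

We begin with threefolds. Write
$$ H=E+E^\ast,\qquad K=E-E^\ast,\qquad \Phi=\phi+\phi^\ast,\qquad \Psi=\phi-\phi^\ast ,$$
so that $\hat H=\ii(\partial\ol\eta-\db\eta)=(d\psi_0)^{1,1}$. We compare $\mathcal F$ with $2\mathcal G$, as was done in \cite{ZG}.

\begin{lemma}\label{lem3}
A compact Hermitian threefold is torsion-critical if and only if
\begin{equation}\label{EL3}
2\ii\partial\db\omega+(\hat H-\hat N)\wedge\omega=\tfrac b6\,\omega^2 .
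\end{equation}
\end{lemma}

\begin{proof}
The Lefschetz decomposition of $\partial\omega$ gives $\ii\,\partial\omega\wedge\db\omega=(s-\frac12|T|^2)\,dv$, see \cite[Lemma 2.1]{ZG}. So by Stokes' theorem,
\begin{equation}\label{FG}
\int|T|^2=2\int s+2\int_M\ii\partial\db\omega\wedge\omega .
\end{equation}
By Lemma \ref{lemvar} with $q=1$ and $\dot\Omega=\dot\omega\wedge\omega$, the variation of (\ref{FG}) is
$$\int_M\dot\omega\wedge\big(2(\hat H-\hat N)\wedge\omega+4\ii\partial\db\omega\big).$$
The metric is critical if and only if this always equals $\frac23b\dot V=\frac b3\int_M\dot\omega\wedge\omega^2$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop3}}]
Since $g$ is not K\"ahler, $b>0$. If (2) holds, then (\ref{EL3}) gives (3) with $a=b/12$. If (3) holds, then $\omega^2$ is closed, so $\eta=0$. Then (\ref{FG}) gives $a=b/12$, so (\ref{EL3}) holds and we get (2). Clearly (2) implies (1).

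Now assume (1). Then $\chi=s$, and $|T|^2=b$ by (\ref{trace}). For Hermitian $h,h'$ we have $\hat h\wedge\hat h'\wedge\omega=(\tr h\,\tr h'-\la h,h'\ra)\,dv$. Wedge (\ref{EL3}) with $\hat H$ and integrate. As $\partial\db\hat H=0$ and $\tr H=2s$, we obtain
\begin{equation}\label{a1}
\int\big(|H|^2-\la H,N\ra-2s^2+\tfrac23bs\big)=0 .
\end{equation}
Four times the real part of (\ref{I3}) is
\begin{equation}\label{a2}
\int\big(|H|^2-|K|^2-2\la H,N\ra-\la H,\Phi\ra-\la K,\Psi\ra\big)=0 .
\end{equation}
Subtract (\ref{a2}) from $\frac53$ times (\ref{a1}). With $W=\Phi+\frac13N$, the result is $\int R=0$, where
$$ R=\tfrac23|H|^2+\la H,W\ra+|K|^2+\la K,\Psi\ra-\tfrac{10}3s^2+\tfrac{10}9bs .$$

We estimate $R$ pointwise. By (\ref{alg}), $\tr W=\frac73s$ and $|W|^2=|\Phi|^2+\frac19s^2$. Separating the traces of $H$ and $W$ and completing the square in the trace-free parts,
$$ \tfrac23|H|^2+\la H,W\ra\ \geq\ \tfrac89s^2+\tfrac{14}9s^2-\tfrac38\big(|W|^2-\tfrac{49}{27}s^2\big)=\tfrac{37}{12}s^2-\tfrac38|\Phi|^2 .$$
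Also $|K|^2+\la K,\Psi\ra\geq-\frac14|\Psi|^2\geq-\frac38|\Psi|^2$. In a frame with $\eta_1=\eta_2=0$ we see that
$$ |\Phi|^2+|\Psi|^2=4|\phi|^2=4s\sum_{i,j}|T^j_{i3}|^2\leq 2bs .$$
Lastly $s\leq b$, because $|T^\circ|^2=b-s$. Altogether,
$$ R\ \geq\ \big(\tfrac{10}9-\tfrac34\big)bs-\tfrac14s^2\ \geq\ \tfrac19\,bs .$$
Since $\int R=0$ and $b>0$, we conclude that $s=0$. So (2) holds.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{propskt}}]
In components, $\db\partial\omega=0$ reads
$$ T^j_{ik,\bar l}-T^l_{ik,\bar j}+T^r_{ik}\ol{T^r_{lj}}=0 .$$
Setting $l=k$ and summing gives $\xi=A-E$, whose trace is $2\chi=|T|^2$. Put $G=E+\phi$. Then $Z=S-2G$, and the equation $Z+Z^\ast=S-cg$ becomes
$$ Z=2G^\ast-c\,g .$$
Insert this into (\ref{I1}) and take the real part. Since $2\re\la E,G\ra=|G|^2+|E|^2-|\phi|^2$, we get
\begin{equation}\label{b1}
\int\big(|G|^2+|E|^2-|\phi|^2\big)=\int c\chi .
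\end{equation}
By (\ref{alg}), $\la N,Z\ra=2|\phi|^2+|\tau|^2-2\la N,E\ra$. So the real parts of (\ref{I2}) and (\ref{I4}) combine to give
\begin{equation}\label{b2}
\int\big(\tfrac12|\beta-\tau|^2+|\phi|^2-|E|^2\big)=\int\chi(s-\chi).
\end{equation}
Add (\ref{b1}) and (\ref{b2}), and use $|G|^2\geq\frac1n(\tr G)^2=\frac1n(\chi+s)^2$:
\begin{equation}\label{b3}
\frac1n\int(\chi+s)^2\ \leq\ \int\big(c\chi+\chi(s-\chi)\big).
\end{equation}

Let $f=|T|^2-b$, which has average zero, and let $v$ be the average of $f^2$. By $2\chi=|T|^2$ and (\ref{trace}),
$$ \chi=\frac{b+f}2,\qquad c=\frac bn+f,\qquad s-\chi=\frac{n-1}4f,\qquad \chi+s=b+\frac{n+3}4f .$$
Thus (\ref{b3}) says that
$$ \frac{b^2}n+\frac{(n+3)^2}{16n}\,v\ \leq\ \frac{b^2}{2n}+\frac{n+3}8\,v ,$$
that is, $8b^2\leq(n^2-9)v$. This is (\ref{var}). If $n\leq3$, it forces $b=0$. If $g$ is Gauduchon, then $f=0$ by (\ref{trace}), and again $b=0$. In either case $T=0$, and $g$ is K\"ahler.
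\end{proof}

\end{document}
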